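\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

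\begin{document}

\title{Gagliardo's trace theorem in every doubling metric space\\ with a $(1,1)$-Poincar\'e inequality
\footnote{{\it Keywords}: boundary trace, function of bounded variation, set of finite perimeter, Ahlfors regular boundary, least gradient problem, metric measure space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known $L^1$ trace theorems in metric spaces concern domains that are assumed to be regular. We show that every complete space with a doubling measure and a $(1,1)$-Poincar\'e inequality contains an abundance of domains on which the full trace theory holds. Every set of finite measure and finite perimeter is approximated, in measure and in perimeter, by open sets with Ahlfors regular boundary, on both sides of which the trace space of $\BV$, $N^{1,1}$ and $M^{1,1}$ is $L^1$. The trace and extension constants are those of smooth Euclidean domains. Moreover, at every scale the space can be tiled by domains that satisfy trace and Poincar\'e inequalities with uniform constants.
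\end{abstract}

\section{Introduction}

Let $\Om$ be an open subset of a metric measure space $(X,d,\mu)$. A function $u$ on $\Om$ has the trace $Tu(x)$ at $x\in\partial\Om$ if
\begin{equation}\label{eq:trace}
\lim_{\rho\to0^+}\frac1{\mu(B(x,\rho)\cap\Om)}\int_{B(x,\rho)\cap\Om}|u-Tu(x)|\,d\mu=0.
\end{equation}
By Gagliardo's theorem \cite{G}, the traces of $W^{1,1}$ functions on a bounded Lipschitz domain in $\R^n$ are exactly the integrable functions on the boundary. This fact underlies the theory of boundary value problems with linear growth.

In metric spaces the theorem is known in a conditional form. Lahti and Shanmugalingam \cite{LS} obtained integrable traces of BV functions under three assumptions on the domain: a Poincar\'e inequality, a measure density condition, and an upper regularity bound for the codimension $1$ Hausdorff measure $\cH$ on its boundary. Mal\'y, Shanmugalingam and Snipes \cite{MSS} extended $L^1$ data from Ahlfors regular boundaries. Lahti, Li and Wang \cite{LLW} proved that $\BV(\Om)$ and $N^{1,1}(\Om)$ have the same trace space whenever one of them has a trace space. For uniform domains with a doubling measure, they showed that $M^{1,1}(\Om)$ can be added to this list.

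All of these results start from a given domain. In $\R^n$ this costs nothing, since smooth domains and cubes are always available. In a general space it is not clear where a suitable domain should come from. The uniform domains constructed by Rajala \cite{R} come with no bound on $\cH(\partial\Om)$. Quasiminimizers of perimeter have Ahlfors regular boundaries \cite{KKLS}, and Koivu, Lu\v ci\'c and Rajala \cite{KLR} used perimeter minimization to produce \emph{closed} BV-extension sets. However, they also showed that the open representative of a minimizer may fail to be a BV-extension domain. Traces can fail to exist on it as well, see Example \ref{ex:branch}. Other approaches, such as \cite{L15}, place further conditions on the space.

In this paper we prove that suitable domains always exist. We assume only that $X$ is complete, that $\mu$ is doubling, and that $X$ supports a $(1,1)$-Poincar\'e inequality. The constants in these assumptions are called the \emph{data}; see Section \ref{sec:prel} for notation. The following definition lists the properties we are after.

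\begin{definition}\label{def:G}
Let $\Om\subset X$ be open, and put $\Om^e:=X\setminus\overline\Om$ and $\sigma:=P(\Om,\cdot)$. We call $\Om$ a \emph{Gagliardo set at scale $r$, with constants $(K,C_0)$}, if the following hold for both $V=\Om$ and $V=\Om^e$.
\begin{itemize}
\item[(G1)] For every ball $B=B(x,\rho)$ with $x\in\partial\Om$ and $\rho\le r/C_0$,
\[
\mu(B\cap V)\ge\frac{\mu(B)}{C_0}\qquad\text{and}\qquad
\frac{\mu(B)}{C_0\rho}\le\cH(B\cap\partial\Om)\le C_0\frac{\mu(B)}{\rho}.
\]
\item[(G2)] Every $u\in\BV(V)$ has a trace at $\cH$-a.e.\ point of $\partial\Om$, and
\[
\int_{\partial\Om}|Tu|\,d\sigma\le K\|Du\|(V)+\frac{C_0}{r}\int_V|u|\,d\mu.
\]
\item[(G3)] For every $f\in L^1(\partial\Om,\sigma)$ and $\delta>0$ there is $v\in N^{1,1}(V)\cap\liploc(V)$ with
\[
Tv=f,\qquad \int_V|v|\,d\mu<\delta,\qquad \int_Vg_v\,d\mu<\int_{\partial\Om}|f|\,d\sigma+\delta.
\]
\item[(G4)] If $w$ equals $u\in\BV(\Om)$ in $\Om$ and $v\in\BV(\Om^e)$ in $\Om^e$, then $w\in\BV(X)$ and
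\[
\|Dw\|(S)=\int_S|Tu-Tv|\,d\sigma\quad\text{for all Borel sets }S\subset\partial\Om.
\]
\end{itemize}
\end{definition}

Under (G1), the measure $\sigma$ is comparable to $\cH|_{\partial\Om}$. Bounded $C^1$ domains in $\R^n$ satisfy these conditions with any $K>1$, cf.\ \cite{AG}, and (G3) rules out $K<1$. Our first theorem is thus a substitute for the approximation of sets by smooth sets.

\begin{theorem}\label{thm:approx}
There is a constant $C$, depending only on the data, with the following property. Let $G\subset X$ have finite measure, and let $r>0$ and $0<\eps\le1$. Then there is a Gagliardo set $\Om$ at scale $r$, with constants $(1+\eps,C)$, such that
\[
\{x:\,B(x,r)\subset G\}\subset\Om\subset\overline\Om\subset\{x:\,B(x,r)\cap G\ne\emptyset\}
\]
and
\[
P(\Om,X)+r^{-1}\mu(\Om\sd G)\le P(G,X)+\eps.
\]
Every component of $\Om$ is a Gagliardo set with the same scale and constants.
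\end{theorem}

The second theorem is a substitute for a grid of cubes.

\begin{theorem}\label{thm:tiling}
There is a constant $C$, depending only on the data, with the following property. For every $r>0$ there is a locally finite family of disjoint domains $Q_i$, whose closures cover $X$, such that:
\begin{itemize}
\item[\rm(i)] $\diam Q_i\le r$, and $\mu(B(x,r))\le C\mu(Q_i)$ for all $x\in Q_i$;
\item[\rm(ii)] each $Q_i$, and the interior of any union of sets $\overline{Q_i}$, is a Gagliardo set at scale $r$ with constants $(C,C)$;
\item[\rm(iii)] for all $u\in\BV(Q_i)$,
\[
\frac1r\int_{Q_i}|u-u_{Q_i}|\,d\mu+\int_{\partial Q_i}|Tu-u_{Q_i}|\,d\cH\le C\|Du\|(Q_i).
\]
\end{itemize}
\end{theorem}

In particular, the conclusion of \cite[Theorem 5.6]{LLW} holds for a basis of the topology of $X$.

\begin{corollary}\label{cor:spaces}
If $\Om$ is a Gagliardo set, then $\BV(\Om)$, $N^{1,1}(\Om)$ and $M^{1,1}(\Om)$ all have the trace space $L^1(\partial\Om,\cH)$. Every domain in $X$ is an increasing union of relatively compact subdomains that are Gagliardo sets.
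\end{corollary}

The exact constants in (G3) and (G4) matter for the Dirichlet problem for functions of least gradient. As observed in \cite[Section 4]{KLLS}, the usual formulations of this problem already differ from each other on a ball in a weighted Euclidean space. On Gagliardo sets the classical picture is restored.

\begin{corollary}\label{cor:dirichlet}
Let $\Om$ be a bounded Gagliardo set with nonempty boundary, and let $f\in L^1(\partial\Om,\sigma)$. Then the functional
\[
\mathcal F(u):=\|Du\|(\Om)+\int_{\partial\Om}|Tu-f|\,d\sigma
\]
has a minimizer in $\BV(\Om)$, and
\[
\min_{\BV(\Om)}\mathcal F=\inf\Big\{\int_\Om g_v\,d\mu:\ v\in N^{1,1}(\Om),\ Tv=f\Big\}.
\]
Moreover, $\mathcal F(u)=\|Dw\|(\overline\Om)$ whenever $w\in\BV(X)$ extends $u$ and has the trace $f$ from $\Om^e$.
\end{corollary}

The proofs reconcile two kinds of sets. Minimizers of perimeter satisfy good estimates, but their boundaries may settle where the space branches or where the measure jumps. Almost every level set of a Lipschitz function avoids such places, as we show by an argument modelled on Moore's theorem on triods in the plane \cite{Mo}. But level sets satisfy no uniform estimates. We therefore work in the class of sets whose boundaries are made of pieces of generic level sets. This class need not be closed in $L^1$, so the direct method does not apply. It is, however, complete for a stronger metric, and Ekeland's variational principle gives almost minimizers inside it.

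Section \ref{sec:prel} collects the known results that we use. Section \ref{sec:tame} deals with level sets, and Section \ref{sec:constr} contains the variational constructions. In Section \ref{sec:traces} we study traces and prove Theorems \ref{thm:approx} and \ref{thm:tiling} and Corollary \ref{cor:spaces}. Section \ref{sec:ex} gives two examples, the proof of Corollary \ref{cor:dirichlet}, and a consequence for $p>1$.

\section{Preliminaries}\label{sec:prel}

The space $(X,d)$ is complete and has more than one point. The measure $\mu$ is Borel regular, and $0<\mu(2B)\le C_d\mu(B)<\infty$ for all open balls $B=B(x,\rho)$, where $aB:=B(x,a\rho)$. Mean values are denoted by $u_B$. We assume that
\[
\frac1{\mu(B)}\int_B|u-u_B|\,d\mu\le\frac{C_P\,\rho}{\mu(\lambda B)}\int_{\lambda B}g\,d\mu
\]
whenever $g$ is an upper gradient of $u\in L^1_\loc(X)$. The data are $C_d$, $C_P$ and $\lambda$. All constants may depend on the data, and we indicate only further dependences. The space $X$ is proper and quasiconvex, hence locally connected; see \cite{BB}. All sets are assumed to be $\mu$-measurable. The codimension $1$ Hausdorff measure is
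\[
\cH(S):=\lim_{R\to0^+}\inf\Big\{\sum_j\frac{\mu(B(x_j,r_j))}{r_j}:\ S\subset\bigcup_jB(x_j,r_j),\ r_j\le R\Big\}.
\]

Let $U\subset X$ be open. The space $N^{1,p}(U)$ consists of the functions in $L^p(U)$ that have an upper gradient in $L^p(U)$, and $g_u$ denotes the minimal $1$-weak upper gradient. The Banach space $M^{1,1}(U)$ consists of those $u\in L^1(U)$ for which some $g\in L^1(U)$ satisfies $|u(x)-u(y)|\le d(x,y)(g(x)+g(y))$ outside a null set. Such a $g$ is called a Haj\l asz gradient. For $u\in L^1_\loc(U)$ we put
\[
\|Du\|(U):=\inf\Big\{\liminf_{j\to\infty}\int_Ug_{u_j}\,d\mu:\ u_j\in N^{1,1}_\loc(U),\ u_j\to u\text{ in }L^1_\loc(U)\Big\}.
\]
The Banach space $\BV(U)$ has the norm $\|u\|_{L^1(U)}+\|Du\|(U)$. The inclusions $M^{1,1}(U)\subset N^{1,1}(U)\subset\BV(U)$ are continuous, see \cite[Theorem 8.6]{H}. As in \cite{LLW}, a Banach space of functions on $\partial U$ is the \emph{trace space} of one of these classes if \eqref{eq:trace} defines, $\cH$-a.e., a bounded linear map onto it.

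We use the following facts from \cite{M}. The total variation extends to a Borel measure $\|Du\|$. On open sets it is lower semicontinuous with respect to $L^1_\loc$ convergence. It is subadditive in $u$, and it does not increase when $u$ is composed with a $1$-Lipschitz function. Bounded subsets of $\BV(X)$ are precompact in $L^1_\loc(X)$. We also need the Leibniz rule $d\|D(\phi u)\|\le\phi\,d\|Du\|+g_\phi|u|\,d\mu$ for Lipschitz functions $0\le\phi\le1$, see \cite[Lemma 3.2]{HKLS}.

Write $P(E,S):=\|D\chi_E\|(S)$ and $P(E):=P(E,X)$. Since $\chi_E=|\chi_F-\chi_{E\sd F}|$, we have
\begin{equation}\label{eq:triangle}
P(E,\cdot)\le P(F,\cdot)+P(E\sd F,\cdot).
\end{equation}
The coarea formula \cite[Proposition 4.2]{M} states that
\begin{equation}\label{eq:coarea}
\|Du\|(S)=\int_{-\infty}^\infty P(\{u>t\},S)\,dt
\end{equation}
for open sets $S\subset U$, and for all Borel sets $S\subset U$ if $\|Du\|$ is locally finite.

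There is an exponent $s>1$, depending only on the data, such that for all balls $B=B(x,\rho)$
\begin{equation}\label{eq:SP}
\Big(\frac1{\mu(B)}\int_B|u-u_B|^{s/(s-1)}\,d\mu\Big)^{(s-1)/s}\le C\rho\,\frac{\|Du\|(2\lambda B)}{\mu(B)};
\end{equation}
see \cite[Theorem 4.21]{BB} and \cite[Section 2]{LLW}. For $u=\chi_E$ this gives, with a constant $C_I\ge1$,
\begin{equation}\label{eq:iso}
\min\{\mu(B\cap E),\mu(B\setminus E)\}^{1-1/s}\mu(B)^{1/s}\le C_I\rho\,P(E,2\lambda B).
\end{equation}

Let $I_E$ and $O_E$ be the sets of points at which $E$ has density $1$ and $0$, respectively, and let $\partial^*E:=X\setminus(I_E\cup O_E)$. These are Borel sets, and $\mu(E\sd I_E)=0$.

\begin{theorem}[{\cite[Theorem 5.3]{A}, \cite[Theorem 4.6]{AMP}, \cite[Theorem 1.1]{L20}}]\label{thm:federer}
Let $U$ be open. Then $P(E,U)<\infty$ if and only if $\cH(\partial^*E\cap U)<\infty$. In this case
\[
P(E,S)=\int_{S\cap\partial^*E}\theta_E\,d\cH\quad\text{for all Borel sets }S\subset U,
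\]
where $\theta_E$ is a Borel function with values in $[\alpha,C_d]$, and $\alpha>0$ depends only on the data.
\end{theorem}

We say that $E$ and $F$ \emph{agree at} $x$ if $x\in O_{E\sd F}$. Let $E$ and $F$ have locally finite perimeter in $U$, and let $S\subset U$ be a Borel set. By \eqref{eq:triangle} and Theorem \ref{thm:federer},
\begin{equation}\label{eq:local}
P(E,S)=P(F,S)\quad\text{if $E$ and $F$ agree at $\cH$-a.e.\ point of }S.
\end{equation}
For example, $P(E\cap F,S)=P(E,S)$ when $S\subset I_F$.

Given a set $E$ and a point $x$, put $m(t):=\mu(E\cap B(x,t))$. Apply \eqref{eq:coarea} to $-d(x,\cdot)$ on the sets $I_E\cap B(x,b)\setminus B(x,a)$ and differentiate. This gives
\begin{equation}\label{eq:slice}
P(B(x,t),I_E)\le m'(t)\quad\text{for a.e. }t>0.
\end{equation}
If $\nu$ is a finite Borel measure and $\nu(S)=0$, then outer regularity and the $5$-covering lemma give
\begin{equation}\label{eq:nulldensity}
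\lim_{\rho\to0^+}\rho\,\frac{\nu(B(x,\rho))}{\mu(B(x,\rho))}=0\quad\text{for $\cH$-a.e. }x\in S.
\end{equation}

Finally, we need the following two theorems.

\begin{theorem}[{\cite[Theorem 3.7]{LLW}}]\label{thm:LLW}
Let $U$ be open, $u\in\BV(U)$ and $\delta>0$. Then there is $v\in N^{1,1}(U)\cap\liploc(U)$ such that $\|v-u\|_{L^1(U)}<\delta$, $\int_Ug_v\,d\mu<\|Du\|(U)+\delta$, and $v-u$ has trace zero at every point of $\partial U$.
\end{theorem}

\begin{theorem}[\cite{E}]\label{thm:ekeland}
Let $J\ge0$ be a continuous function on a complete metric space $(Y,d_Y)$, let $y_0\in Y$, and let $\eps>0$. Then there is $y\in Y$ such that $J(y)\le J(y_0)$ and $J(y)\le J(z)+\eps\,d_Y(y,z)$ for all $z\in Y$.
\end{theorem}

\section{Level sets and tame sets}\label{sec:tame}

In a metric space, three disjoint sets can share a piece of boundary of positive $\cH$-measure. This is often excluded by assumption, through conditions such as the locality of \cite{AMP} or the two-sidedness of \cite{BPR}. For our purposes it suffices that it happens rarely.

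\begin{definition}
A Borel set $S$ is \emph{unbranched} if $\cH(S\cap\partial^*A_1\cap\partial^*A_2\cap\partial^*A_3)=0$ whenever $A_1,A_2,A_3$ are disjoint sets of finite perimeter in $X$.
\end{definition}

\begin{lemma}\label{lem:triod}
In any family of disjoint Borel sets, all but countably many members are unbranched.
\end{lemma}

\begin{proof}
Suppose that uncountably many members $S_\tau$ are not unbranched, and fix $0<\delta<1$. For each such $\tau$, inner regularity gives disjoint sets $A_1^\tau,A_2^\tau,A_3^\tau$ of finite perimeter and a compact set $Z_\tau\subset S_\tau\cap\bigcap_i\partial^*A_i^\tau$, with $0<\cH(Z_\tau)<\infty$, such that
\[
c_i\le\theta_{A_i^\tau}\le(1+\delta)c_i\quad\text{on }Z_\tau,\qquad i=1,2,3.
\]
Here each $c_i$ is one of the finitely many numbers $\alpha(1+\delta)^k\le C_d$, $k\ge0$. Passing to an uncountable subfamily, we may assume that the $c_i$ do not depend on $\tau$. Define
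\[
\nu_\tau(S):=\sum_{i=1}^3P(A_i^\tau,S\setminus Z_\tau).
\]

To each $\tau$ we associate the three functions $\chi_{A_i^\tau}\in L^1_\loc(X)$, the number $\cH(Z_\tau)$, and the measure $\nu_\tau$. Nonnegative Radon measures are given the vague topology. These objects form a point of a separable metrizable space. Since there are uncountably many indices, there are an index $\tau$ and indices $\tau_j\ne\tau$ whose points converge to the point of $\tau$. We write $A_i,Z,\nu$ for the objects of $\tau$ and $A_i^j,Z_j,\nu_j$ for those of $\tau_j$, and we put $h:=\cH(Z)$.

Since $\nu(Z)=0$, there is a bounded open set $U\supset Z$ with $\nu(\overline U)<\delta h$. The sets $F_i^j:=A_i\cap A_i^j$ converge to $A_i$ in $L^1_\loc(X)$, and $P(A_i,U)\ge c_ih$. Thus for large $j$,
\begin{equation}\label{eq:triod}
\nu_j(\overline U)<\delta h,\qquad\cH(Z_j)<(1+\delta)h,\qquad P(F_i^j,U)\ge(1-\delta)c_ih.
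\end{equation}
On the other hand,
\[
\partial^*F_i^j\subset(\partial^*A_i\cap I_{A_i^j})\cup(\partial^*A_i^j\cap I_{A_i})\cup(\partial^*A_i\cap\partial^*A_i^j).
\]
Recall that $Z\cap Z_j=\emptyset$. Hence a point of $\partial^*F_i^j$ that lies neither in $Z\cap I_{A_i^j}$ nor in $Z_j\cap I_{A_i}$ must lie in $\partial^*A_i\setminus Z$ or in $\partial^*A_i^j\setminus Z_j$. The set of such points in $U$ has $\cH$-measure at most $2\delta h/\alpha$. Using \eqref{eq:local}, we obtain
\[
P(F_i^j,U)\le(1+\delta)c_i\big(\cH(Z\cap I_{A_i^j})+\cH(Z_j\cap I_{A_i})\big)+2C_d\delta h/\alpha.
\]
Divide by $c_i\ge\alpha$ and sum over $i$. The three sets $I_{A_i^j}$ are disjoint, and so are the three sets $I_{A_i}$. By \eqref{eq:triod} we get
\[
3(1-\delta)\le(1+\delta)(2+\delta)+6C_d\alpha^{-2}\delta.
\]
This is false when $\delta$ is small.
\end{proof}

\begin{definition}
Let $U$ be open and $g\in\liploc(U)$, and put $G_t:=\{x\in U:\,g(x)>t\}$. We call $t$ a \emph{regular value} of $g$ if
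\begin{itemize}
\item[(a)] $G_t$ has locally finite perimeter in $U$;
\item[(b)] the set $\{g=t\}$ is unbranched and $\mu$-negligible;
\item[(c)] $P(G_{t_j},\cdot)\to P(G_t,\cdot)$ vaguely, as Radon measures on $U$, along some strictly decreasing sequence $t_j\to t$ and also along some strictly increasing one.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:regular}
Almost every $t\in\R$ is a regular value of $g$.
\end{lemma}

\begin{proof}
Condition (a) holds for a.e.\ $t$ by \eqref{eq:coarea}. Condition (b) holds with countably many exceptions, by Lemma \ref{lem:triod} and since $\mu$ is $\sigma$-finite.

For (c), take a countable basis $\{\mathcal O_k\}$ of the vague topology. Let $T_k$ be the set of those $t$ that satisfy (a) and $P(G_t,\cdot)\in\mathcal O_k$. Any subset of $\R$ has only countably many points that are isolated from the left or from the right. Discard these points for every $T_k$. Each remaining $t$ that satisfies (a) then satisfies (c).
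\end{proof}

\begin{definition}
A Borel set is \emph{generic} if it is covered, up to an $\cH$-null set, by countably many sets $U\cap\partial^*G_t$. Here $U$, $g\in\liploc(U)$ and the regular value $t$ may all vary. A set $E$ is \emph{tame} if it has locally finite perimeter in $X$ and $\partial^*E$ is generic.
\end{definition}

By Theorem \ref{thm:federer}, the class of tame sets is closed under complements, finite intersections and locally finite unions. By Lemma \ref{lem:regular}, the ball $B(x,t)$ is tame for every $x$ and a.e.\ $t$. Since $U\cap\partial^*G_t\subset\{g=t\}$, generic sets are unbranched.

\begin{lemma}\label{lem:twosides}
Let $E$ be tame, and let $F$ have locally finite perimeter in an open set $U$. Then at $\cH$-a.e.\ point of $U\cap\partial^*E$, the set $F$ agrees with one of the sets $\emptyset$, $E$, $X\setminus E$, $X$. Consequently, if $A\subset E$ is tame, then
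\begin{equation}\label{eq:additive}
P(A,S)+P(E\setminus A,S)=P(E,S)\quad\text{for all Borel sets }S\subset\partial^*E.
\end{equation}
\end{lemma}

\begin{proof}
Cover $U$ by countably many balls $B\Subset U$ of finite perimeter. The sets $E$ and $F$ divide each such $B$ into four disjoint sets of finite perimeter in $X$. If three of them have positive upper density at a point, then this point lies in the measure theoretic boundary of all three. Hence, at $\cH$-a.e.\ point of $B\cap\partial^*E$, at most two of the four sets have positive upper density. One of these is contained in $E$ and the other in $X\setminus E$. This proves the first claim.

If $A\subset E$, it follows that at $\cH$-a.e.\ point of $\partial^*E$ one of the sets $A$, $E\setminus A$ agrees with $E$ and the other agrees with $\emptyset$. Now \eqref{eq:additive} follows from \eqref{eq:local}.
\end{proof}

\section{Construction of admissible sets}\label{sec:constr}

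We aim at an isoperimetric condition of the type used by Burago and Maz'ya \cite{BM}, tested on tame sets only.

\begin{definition}
Let $K\ge1$ and $\Lambda>0$. A tame set $D$ is \emph{$(K,\Lambda)$-stable} if
\begin{equation}\label{eq:stable}
P(A,\partial^*D)\le K\big(P(A,I_D)+\Lambda\mu(A)\big)\quad\text{for all tame }A\subset D.
\end{equation}
An open set $\Om$ is \emph{$(K,\Lambda)$-admissible} if $\Om=I_\Om$ and both $\Om$ and $X\setminus\Om$ are $(K,\Lambda)$-stable.
\end{definition}

Tameness and stability are unaffected by changes on $\mu$-null sets. The space $X$ is $(1,\Lambda)$-stable for every $\Lambda$. Since $P(A,O_D)=0$, inequality \eqref{eq:stable} implies
\begin{equation}\label{eq:stable2}
P(A)\le(K+1)P(A,I_D)+K\Lambda\mu(A).
\end{equation}

\begin{lemma}\label{lem:union}
The union $D$ of a locally finite family of disjoint $(K,\Lambda)$-stable sets $D_i$ is $(K,\Lambda)$-stable.
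\end{lemma}

\begin{proof}
The sets $I_{D_i}$ are disjoint subsets of $I_D$. Hence, for tame $A\subset D$,
\[
P(A,\partial^*D)\le\sum_iP(A\cap D_i,\partial^*D_i)\le K\sum_i\big(P(A,I_{D_i})+\Lambda\mu(A\cap D_i)\big),
\]
and the last sum is at most $P(A,I_D)+\Lambda\mu(A)$.
\end{proof}

The next two lemmas follow the classical route to density estimates; compare \cite{KKLS}.

\begin{lemma}\label{lem:ode}
For $M\ge1$ put $\eta(M):=(8sC_IM)^{-s}$. Let $m(t):=\mu(H\cap B(x,t))$, and suppose that
\[
P(H\cap B(x,t))\le M\big(m'(t)+m(t)/\rho\big)\quad\text{for a.e. }t\in(0,\rho).
\]
If $m(\rho)\le\eta(M)\mu(B(x,\rho))$, then $m(\rho/2)=0$.
\end{lemma}

\begin{proof}
Let $b:=\mu(B(x,\rho))$ and $\eta:=\eta(M)$. By \eqref{eq:iso} in the ball $B(x,\rho)$,
\[
m^{1-1/s}b^{1/s}\le C_IM(\rho m'+m)\quad\text{a.e.\ in }(0,\rho).
\]
Since $m\le\eta^{1/s}m^{1-1/s}b^{1/s}$, the last term can be absorbed, and so $m^{1-1/s}b^{1/s}\le2C_IM\rho m'$. If $m(\rho/2)>0$, we can integrate $(m^{1/s})'$ over $(\rho/2,\rho)$. This gives
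\[
m(\rho)^{1/s}\ge\frac{b^{1/s}}{4sC_IM}=2(\eta b)^{1/s},
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:geometry}
Let $E$ and $X\setminus E$ be $(K,\Lambda)$-stable. Then $\Om:=I_E$ is $(K,\Lambda)$-admissible, and so is $\Om^e$. Moreover, $\Om^e=O_E$ and $\partial\Om=\partial\Om^e=\partial^*E$, and {\rm(G1)} holds with $r=1/\Lambda$ and $C_0=C(K)$. Every component of $\Om$ is $(K,\Lambda)$-admissible.
\end{lemma}

\begin{proof}
Let $H$ be $E$ or $X\setminus E$, and let $\rho\le1/\Lambda$. By \eqref{eq:stable2}, \eqref{eq:local} and \eqref{eq:slice}, Lemma \ref{lem:ode} applies at every point $x$ with $M=2K$. If $x\in O_H$, it follows that $H$ is negligible near $x$. Thus $O_H$ is open. If $x\in\partial^*E$, it follows that
\[
\mu(H\cap B(x,\rho))>\eta(2K)\mu(B(x,\rho))
\]
for both choices of $H$. This proves the claims about $\Om$ and $\Om^e$, and the first inequality in (G1).

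For $x\in\partial\Om$, inequality \eqref{eq:iso} in the ball $B(x,\rho/(2\lambda))$ now gives
\[
P(\Om,B(x,\rho))\ge c(K)\mu(B(x,\rho))/\rho.
\]
Let $m(t):=\mu(\Om\cap B(x,t))$. For a.e.\ $t\in(\rho,2\rho)$ we have
\[
P(\Om,B(x,\rho))\le P(\Om\cap B(x,t),\partial\Om)\le K\big(m'(t)+\Lambda m(t)\big).
\]
Averaging over $t$ gives $P(\Om,B(x,\rho))\le2KC_d\,\mu(B(x,\rho))/\rho$. Now (G1) follows from Theorem \ref{thm:federer}.

Let $\Om'$ be a component of $\Om$, and let $\Om'':=\Om\setminus\Om'$. Both sets are open and have their boundaries in $\partial\Om$, so they are tame. For $A\subset\Om'$ we have $P(A,\Om)=P(A,\Om')$. Hence $\Om'$ is $(K,\Lambda)$-stable, and likewise $\Om''$. By Lemma \ref{lem:union}, so is $X\setminus\Om'$. Finally, $I_{\Om'}\subset I_\Om\setminus\Om''=\Om'$.
\end{proof}

The following proposition is the main step. It cuts a stable set into two stable sets along a prescribed pattern $G$. For $D=X$, the functional $J$ below is of the kind minimized in \cite{KLR}.

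\begin{proposition}\label{prop:cut}
Let $D$ be $(K,\Lambda)$-stable. Let $\mu(G)<\infty$, $\Lambda'\ge\Lambda$ and $1<\kappa\le2$, and put
\[
J(F):=P(F,I_D)+\Lambda'\mu(F\sd G).
\]
Let $E_0\subset D$ be tame, with $J(E_0)<\infty$. Then there is a tame set $E\subset D$ with the following properties.
\begin{itemize}
\item[\rm(a)] $J(E)\le J(E_0)$.
\item[\rm(b)] The sets $E$ and $D\setminus E$ are $(5K,\Lambda')$-stable. If $D=X$, they are $(\kappa,\Lambda')$-stable.
\item[\rm(c)] Let $L(K):=4C_d/\eta(6K)$, and suppose that $L(K)/\Lambda'\le\rho\le1/\Lambda$. If $B(x,\rho)\cap G=\emptyset$, then $x\in O_E$. If $B(x,\rho)\subset G$, then $x\in O_{D\setminus E}$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $|F|:=P(F,I_D)+\Lambda'\mu(F)$. Let $Y$ be the class of tame sets $F\subset D$ with $|F|<\infty$, taken modulo null sets. By \eqref{eq:triangle}, $|F\sd F'|$ is a metric on $Y$, and $J$ is $1$-Lipschitz with respect to it.

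We claim that $Y$ is complete. A Cauchy sequence $(F_j)$ converges in measure to some $F\subset D$. By \eqref{eq:stable2}, $P(F_k\sd F_j)\le(K+1)|F_k\sd F_j|$, so lower semicontinuity gives $P(F\sd F_j)\to0$. Thus $F$ has finite perimeter and $|F\sd F_j|\to0$. Moreover, by \eqref{eq:triangle},
\[
P\Big(F,X\setminus\bigcup_k\partial^*F_k\Big)\le P(F\sd F_j)\to0.
\]
By Theorem \ref{thm:federer}, the set $\partial^*F$ is generic. Hence $F\in Y$, which proves the claim.

Apply Theorem \ref{thm:ekeland} with $y_0=E_0$ and $\eps=(\kappa-1)/(\kappa+1)$. We obtain a set $E\in Y$ that satisfies (a). Let $(H,G_H)$ be either of the pairs $(E,G)$ and $(D\setminus E,X\setminus G)$. Put $\Gamma:=I_D\cap\partial^*E=I_D\cap\partial^*H$.

Let $A\subset H$ be tame, with $P(A,I_H)+\mu(A)<\infty$. By \eqref{eq:additive} we have $P(A,\Gamma)\le P(H,\Gamma)=P(E,I_D)<\infty$. Thus
\[
|A|=P(A,\Gamma)+P(A,I_H)+\Lambda'\mu(A)<\infty,
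\]
and $E\sd A\in Y$. Sets that are complementary in $D$ have the same perimeter in $I_D$. Therefore, again by \eqref{eq:additive},
\[
P(E\sd A,I_D)=P(H\setminus A,I_D)=P(E,I_D)-P(A,\Gamma)+P(A,I_H).
\]
Passing from $E$ to $E\sd A$ changes $\mu(\,\cdot\sd G)$ by $\mu(A\cap G_H)-\mu(A\setminus G_H)$. Hence the inequality $J(E)\le J(E\sd A)+\eps|A|$ becomes
\begin{equation}\label{eq:key}
P(A,\Gamma)+\Lambda'\mu(A\setminus G_H)\le\kappa\big(P(A,I_H)+\Lambda'\mu(A\cap G_H)\big).
\end{equation}

If $D=X$, then $\Gamma=\partial^*H$ and (b) follows. In general $\partial^*H\subset\Gamma\cup\partial^*D$. The stability of $D$ and \eqref{eq:key} give
\begin{align*}
P(A,\partial^*H)&\le P(A,\Gamma)+K\big(P(A,\Gamma)+P(A,I_H)+\Lambda\mu(A)\big)\\
&\le(2+3K)\big(P(A,I_H)+\Lambda'\mu(A)\big).
\end{align*}
This proves (b).

For (c), suppose that $B(x,\rho)\cap G_H=\emptyset$. Put $A_t:=H\cap B(x,t)$ and $m(t):=\mu(A_t)$. By \eqref{eq:key} and \eqref{eq:slice},
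\[
P(A_t,\Gamma)+\Lambda'm(t)\le2m'(t)\quad\text{for a.e. }t<\rho.
\]
This has two consequences. First, integration over $(\rho/2,\rho)$ gives
\[
m(\rho/2)\le\frac{4m(\rho)}{\Lambda'\rho}\le\eta(6K)\mu(B(x,\rho/2)).
\]
Second, $P(A_t,I_D)\le3m'(t)$, so \eqref{eq:stable2} gives $P(A_t)\le6K(m'(t)+m(t)/\rho)$. Lemma \ref{lem:ode}, applied with the radius $\rho/2$, shows that $m(\rho/4)=0$. Thus $x\in O_H$.
\end{proof}

We now iterate this construction. The constants deteriorate with every cut, so only boundedly many cuts can be made near any one point.

\begin{proposition}\label{prop:partition}
There is a constant $C$ such that for every $r>0$ the space $X$ is, up to a null set, the union of a locally finite family of disjoint $(C,C/r)$-stable sets $H$ with the following properties. For each $H$ there is a point $z$ with $H\subset B(z,3r/8)$ and $\mu(B(z,r))\le C\mu(H)$. Moreover,
\begin{equation}\label{eq:cheeger}
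\min\{\mu(A),\mu(H\setminus A)\}\le Cr\,P(A,I_H)\quad\text{for all tame }A\subset H.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: cutting $X$ into small pieces.}
Let $Z$ be a maximal $r/8$-separated subset of $X$. By the doubling property, $Z$ can be split into $2r$-separated sets $Z_1,\dots,Z_N$, where $N$ depends only on the data. We construct stable sets $X=D_0\supset D_1\supset\dots\supset D_N$, starting with the constants $(1,8/r)$.

Suppose that $D:=D_{k-1}$ is $(K,\Lambda)$-stable, with $\Lambda\ge8/r$. For each $z\in Z_k$, apply Proposition \ref{prop:cut} to $D$ with
\[
G=B(z,r/4),\qquad\Lambda'=L(K)\Lambda,\qquad\rho=1/\Lambda,\qquad\kappa=2,\qquad E_0=\emptyset.
\]
We obtain sets $E_z\subset D$ such that $E_z$ and $D\setminus E_z$ are $(5K,\Lambda')$-stable. By (c), after a change on a null set,
\begin{equation}\label{eq:Ez}
D\cap B(z,r/8)\subset E_z\subset B(z,3r/8).
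\end{equation}
Put $D_k:=D\setminus\bigcup_{z\in Z_k}E_z$. We claim that this tame set is $(10K,\Lambda')$-stable.

Let $A\subset D_k$ be tame, with $\mu(A)<\infty$. The balls $B(z,r)$, $z\in Z_k$, are disjoint. By \eqref{eq:slice} we can choose $t\in(r/2,r)$ so that all the balls $B(z,t)$ are tame, the spheres $\{d(z,\cdot)=t\}$ meet $\partial^*A$ in $\cH$-null sets, and
\[
\sum_{z\in Z_k}P(B(z,t),I_A)\le2\mu(A)/r.
\]
Split $A$ into the sets $A\cap B(z,t)$ and the remainder $A\setminus\bigcup_{z\in Z_k}B(z,t)$. In $B(z,r)$ we have $D_k=D\setminus E_z$, and in a neighborhood of the closure of the remainder we have $D_k=D$. Hence each piece satisfies \eqref{eq:stable} for $D_k$, with the constants $(5K,\Lambda')$. By \eqref{eq:local}, the perimeters of the pieces in $I_{D_k}$ add up to at most $P(A,I_{D_k})+4\mu(A)/r$. Since $4/r\le\Lambda'$, summing over the pieces proves the claim.

The balls $B(z,r/8)$, $z\in Z$, cover $X$. By \eqref{eq:Ez}, the sets $E_z$, $z\in Z$, therefore form a locally finite partition of $X$. All of them are $(K_1,\Lambda_1)$-stable, where $K_1$ and $\Lambda_1r$ depend only on the data.

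\emph{Step 2: cutting the necks.}
Fix $z\in Z$ with $\mu(E_z)>0$, and write $D:=E_z$ and $B:=B(z,r)$. Put $c(K):=\min\{1/2,(3KC_I\Lambda_1r)^{-s}\}$. If $H\subset B$ is $(K,\Lambda_1)$-stable and $A\subset H$ is tame, then \eqref{eq:stable2} and \eqref{eq:iso} show that
\begin{equation}\label{eq:big}
\mu(A)>0\ \text{ and }\ P(A,I_H)\le\Lambda_1\mu(A)\quad\Longrightarrow\quad\mu(A)\ge c(K)\mu(B).
\end{equation}
Let $n_0:=\lceil1/c(K_1)\rceil$ and $\beta:=c(5^{n_0}K_1)/n_0$.

Starting with the single piece $D$, we repeat the following operation as long as possible. Suppose that some piece $H$ has a tame subset $A$ with
\[
P(A,I_H)<\beta\Lambda_1\min\{\mu(A),\mu(H\setminus A)\}.
\]
Apply Proposition \ref{prop:cut} to $H$ with $G=E_0=A$, $\Lambda'=\Lambda_1$ and $\kappa=2$, and replace $H$ by the two pieces $E$ and $H\setminus E$. By (a),
\[
P(E,I_H)+\Lambda_1\mu(E\sd A)\le P(A,I_H).
\]
Thus both new pieces have positive measure, and their perimeter in $I_H$ is at most $\beta\Lambda_1\mu(B)$. By \eqref{eq:additive}, their perimeter in $I_D$ is at most $P(H,I_D)+\beta\Lambda_1\mu(B)$.

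After $n\le n_0$ operations there are $n+1$ pieces. Each piece $H$ is $(5^{n_0}K_1,\Lambda_1)$-stable and satisfies $P(H,I_D)\le n_0\beta\Lambda_1\mu(B)$. By \eqref{eq:big} with $A=H$, we have $\mu(H)\ge n_0\beta\mu(B)$. Consequently $P(H,I_D)\le\Lambda_1\mu(H)$. We can therefore apply \eqref{eq:big} again, this time to $H$ as a subset of $D$, and we get the better bound
\[
\mu(H)\ge c(K_1)\mu(B)\ge\mu(B)/n_0.
\]
Hence $n+1\le n_0$, and the process stops after fewer than $n_0$ operations. The final pieces satisfy \eqref{eq:cheeger} with $Cr=1/(\beta\Lambda_1)$. Collecting them for all $z$ gives the desired family.
\end{proof}

\section{Traces of $\BV(\Om)$, $N^{1,1}(\Om)$ and $M^{1,1}(\Om)$}\label{sec:traces}

The next theorem uses no Poincar\'e inequality in $\Om$.

\begin{theorem}\label{thm:trace}
Every $(K,\Lambda)$-admissible set $\Om$ is a Gagliardo set at scale $1/\Lambda$, with constants $(K,C(K))$.
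\end{theorem}

\begin{proof}
Lemma \ref{lem:geometry} gives (G1). It also shows that $\Om^e$ is admissible, so it suffices to consider $V=\Om$. For a function $u$ on $\Om$, let $\bar u$ denote its extension by zero.

\emph{Step 1: zero extension.}
Let $v\in N^{1,1}(\Om)\cap\liploc(\Om)$ be nonnegative. For a.e.\ $t>0$, the number $t$ is a regular value of $v$ and $P(\{v>t\},\Om)<\infty$. Since $\partial^*\{v>t\}\setminus\Om\subset\partial\Om$, Theorem \ref{thm:federer} shows that $\{v>t\}$ is then tame. Integrating \eqref{eq:stable2} by means of \eqref{eq:coarea}, we get
\[
\|D\bar v\|(X)\le(K+1)\|Dv\|(\Om)+K\Lambda\|v\|_{L^1(\Om)}.
\]
By Theorem \ref{thm:LLW}, truncation and lower semicontinuity, the same inequality holds for every nonnegative $u\in\BV(\Om)$. Subtracting $\|Du\|(\Om)$ gives
\begin{equation}\label{eq:zero}
\|D\bar u\|(\partial\Om)\le K\big(\|Du\|(\Om)+\Lambda\|u\|_{L^1(\Om)}\big)\quad\text{for }0\le u\in\BV(\Om).
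\end{equation}
In particular, the zero extension of every function in $\BV(\Om)$ or $\BV(\Om^e)$ belongs to $\BV(X)$.

\emph{Step 2: one-sided approximate limits.}
Let $w\in\BV(X)$. Choose a countable dense set $\mathcal D\subset\R$ such that $P(\{w>t\})<\infty$ for all $t\in\mathcal D$. For $x\in\partial\Om$ put
\[
w^i(x):=\sup\{t\in\mathcal D:\ x\in O_{\Om\cap\{w\le t\}}\}\in[-\infty,\infty],
\]
and define $w^e(x)$ in the same way using $\Om^e$. These are Borel functions.

By Lemma \ref{lem:twosides}, at $\sigma$-a.e.\ point $x$ each of the sets $\{w>t\}$, $t\in\mathcal D$, agrees with $\emptyset$, $\Om$, $\Om^e$ or $X$. At such a point, $w^i(x)$ and $w^e(x)$ are the approximate limits of $w$ within $\Om$ and $\Om^e$. Let $t\in\R$ be different from both. If $t$ lies between them, then $\{w>t\}$ agrees at $x$ with $\Om$ or $\Om^e$. Otherwise it agrees with $\emptyset$ or $X$. The sets $\{w^i=t\}$ and $\{w^e=t\}$ are $\sigma$-null except for countably many $t$. Thus for every Borel set $S\subset\partial\Om$ and a.e.\ $t$, \eqref{eq:local} gives
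\[
P(\{w>t\},S)=\sigma\big(\{x\in S:\ t\text{ lies between }w^i(x)\text{ and }w^e(x)\}\big).
\]

We integrate this identity in $t$. Doing so first for $w\chi_\Om$ and $w\chi_{\Om^e}$, which are in $\BV(X)$ by Step 1, we see that $w^i$ and $w^e$ are finite $\sigma$-a.e. For $w$ itself we then obtain
\begin{equation}\label{eq:jump}
\|Dw\|(S)=\int_S|w^i-w^e|\,d\sigma.
\end{equation}

\emph{Step 3: the approximate limits are traces.}
Let $u\in\BV(\Om)$ and $M\in\N$. Put
\[
S:=\{x\in\partial\Om:\,|\bar u^i(x)|<M\},\qquad h:=(|\bar u|-M)_+.
\]
At $\sigma$-a.e.\ point of $S$ the set $\{h>0\}$ has density zero. Hence $\|Dh\|(S)=0$ by \eqref{eq:jump}. For such a point $x$ and small $\rho$, the function $h$ vanishes on at least half of $B=B(x,\rho)$. By \eqref{eq:SP},
\[
h_B\le\frac2{\mu(B)}\int_B|h-h_B|\,d\mu\le C\rho\,\frac{\|Dh\|(2\lambda B)}{\mu(B)}.
\]
By \eqref{eq:nulldensity}, this tends to zero as $\rho\to0$, for $\cH$-a.e.\ $x\in S$.

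Let $u_M$ be the truncation of $u$ at the levels $\pm M$. Then $|u-\bar u^i(x)|\le|u_M-\bar u^i(x)|+h$ in $\Om$. The first term on the right is bounded and has approximate limit zero at $x$ within $\Om$. Together with the density bound in (G1), this proves \eqref{eq:trace} with $Tu(x)=\bar u^i(x)$ for $\cH$-a.e.\ $x\in S$. Since $M$ is arbitrary, $Tu=\bar u^i$ at $\cH$-a.e.\ point of $\partial\Om$.

Now (G4) follows from Step 1 and \eqref{eq:jump}. Applying \eqref{eq:zero} and \eqref{eq:jump} to $|u|$ gives (G2).

\emph{Step 4: extension.}
The set $\partial\Om$ is generic. By Lemma \ref{lem:twosides}, up to a null set it is a countable disjoint union of Borel sets $\Sigma$ of the following kind. There are an open set $U$, a function $g\in\liploc(U)$ and a regular value $t$ such that $\Sigma\subset U\cap\partial^*G_t$. Moreover, either $\Om$ agrees with $G_t$ at every point of $\Sigma$, or $\Om$ agrees with $X\setminus G_t$ at every point of $\Sigma$.

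Let $S$ be a compact subset of such a set $\Sigma$, and let $\delta>0$. By \eqref{eq:local}, $P(G_t,S)=\sigma(S)$. For large $k$, the function $\phi:=(1-k\dist(\cdot,S))_+$ has compact support in $U$ and satisfies
\[
\int_{U\setminus S}\phi\,dP(G_t,\cdot)<\delta,\qquad\int_{X\setminus S}\phi\,d\sigma<\delta.
\]
Take $t_j\to t$ as in the definition of a regular value, decreasing in the first case and increasing in the second. Put $W_j:=G_t\sd G_{t_j}$ and $v_j:=\phi\chi_{W_j}$. Since $\mu(\{g=t\})=0$, we have $\mu(W_j\cap\spt\phi)\to0$. As $S\cap\Om=\emptyset$, the Leibniz rule gives
\[
\|Dv_j\|(\Om)\le\int_{U\setminus S}\phi\,dP(G_t,\cdot)+\int_U\phi\,dP(G_{t_j},\cdot)+k\mu(W_j\cap\spt\phi).
\]
For large $j$, this is less than $\sigma(S)+2\delta$.

Near a point of $S\subset\{g=t\}$, the set $W_j$ coincides with $G_t$ in the first case and with $X\setminus G_t$ in the second. Thus $W_j$ agrees with $\Om$ at every point of $S$, and the trace of $v_j$ from $\Om$ equals $1$ on $S$. Elsewhere it lies between $0$ and $\phi$. Hence $\|Tv_j-\chi_S\|_{L^1(\sigma)}<\delta$.

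Finite linear combinations of the functions $\chi_S$, with disjoint compact sets $S$ as above, are dense in $L^1(\sigma)$. So for every $f\in L^1(\sigma)$ and $\delta>0$ there is $u_0\in\BV(\Om)$ with
\[
\|u_0\|_{L^1(\Om)}<\delta,\qquad\|Du_0\|(\Om)<\|f\|_{L^1(\sigma)}+\delta,\qquad\|f-Tu_0\|_{L^1(\sigma)}<\delta.
\]
For $n\ge1$, choose $u_n$ in the same way for the datum $f-T(u_0+\dots+u_{n-1})$, with $2^{-n}\delta$ in place of $\delta$. The series $u:=\sum_nu_n$ converges in $\BV(\Om)$, with
\[
\|u\|_{L^1(\Om)}<2\delta,\qquad\|Du\|(\Om)<\|f\|_{L^1(\sigma)}+4\delta.
\]
By (G2) we have $Tu=f$. Since $\delta$ is arbitrary, Theorem \ref{thm:LLW} now gives (G3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
We use Proposition \ref{prop:cut} with
\[
D=X,\qquad K=1,\qquad\Lambda=1/r,\qquad\Lambda'=L(1)/r,\qquad\rho=r,\qquad\kappa=1+\eps.
\]
If $P(G)=\infty$, take $E_0=\emptyset$. Otherwise, take $g_j\in\liploc(X)$ with $g_j\to\chi_G$ in $L^1(X)$ and $\|Dg_j\|(X)\to P(G)$. By \eqref{eq:coarea}, Fatou's lemma and Lemma \ref{lem:regular}, there is $t\in(0,1)$ that is a regular value of every $g_j$ and satisfies $\liminf_jP(\{g_j>t\})\le P(G)$. Also $\mu(\{g_j>t\}\sd G)\to0$. Hence one of the tame sets $E_0=\{g_j>t\}$ satisfies $J(E_0)\le P(G)+\eps$.

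Let $E$ be the set given by the proposition, and put $\Om:=I_E$. By (b) and Lemma \ref{lem:geometry}, the set $\Om$ and its components are $(1+\eps,L(1)/r)$-admissible, and $\overline\Om=X\setminus O_E$. By Theorem \ref{thm:trace} they are Gagliardo sets at scale $r$ with constants $(1+\eps,C)$. Since $1+\eps\le2$, the constant $C$ can be chosen independently of $\eps$. The inclusions follow from (c). The perimeter bound follows from (a), because $L(1)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tiling}]
Let $\{H_i\}$ be the family from Proposition \ref{prop:partition}, and put $Q_i:=I_{H_i}$. Let $H$ be any union of sets $H_i$. By Lemma \ref{lem:union}, both $H$ and $X\setminus H$ are $(C,C/r)$-stable. By Lemma \ref{lem:geometry}, the set $I_H$ is admissible and equals the interior of its closure. This closure is the support of $\mu|_H$, which is the union of the corresponding sets $\overline{Q_i}$. Hence the sets $Q_i$ are open and disjoint, and their closures cover $X$. Theorem \ref{thm:trace} gives (ii), and (i) follows from the doubling property.

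Let $Q=Q_i$, and let $v\in N^{1,1}(Q)\cap\liploc(Q)$ have the median $a$. As in Step 1 of the proof of Theorem \ref{thm:trace}, the set $\{v>t\}$ is tame for a.e.\ $t$. By \eqref{eq:cheeger} and \eqref{eq:coarea},
\[
\int_Q|v-a|\,d\mu=\int_{-\infty}^\infty\min\{\mu(\{v>t\}),\mu(\{v\le t\})\}\,dt\le Cr\|Dv\|(Q).
\]
By Theorem \ref{thm:LLW} it follows that $\int_Q|u-u_Q|\,d\mu\le2Cr\|Du\|(Q)$ for all $u\in\BV(Q)$. In particular, $Q$ is connected. Applying (G2) to $u-u_Q$ completes the proof of (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spaces}]
By (G2), the trace operator is bounded from each of the three spaces into $L^1(\partial\Om,\cH)$. It remains to prove that it is surjective on the smallest of them, $M^{1,1}(\Om)$.

Let $S\subset\partial\Om$ be compact, and let $0<\delta<1$. Cover $S$ by finitely many balls $B_j$ that meet $S$, have radii $r_j\le\delta$, and satisfy $\sum_j\mu(B_j)/r_j\le\cH(S)+\delta$. The continuous function
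\[
\phi_\delta:=\max_j\,(1-\dist(\cdot,B_j)/r_j)_+
\]
has the Haj\l asz gradient $\sum_jr_j^{-1}\chi_{2B_j}$. Hence $\|\phi_\delta\|_{M^{1,1}(\Om)}\le2C_d(\cH(S)+\delta)$. Moreover, $T\phi_\delta=\phi_\delta\to\chi_S$ in $L^1(\partial\Om,\cH)$ as $\delta\to0$.

It follows that every $f\in L^1(\partial\Om,\cH)$ is approximated arbitrarily well by traces of functions whose norm in $M^{1,1}(\Om)$ is at most $3C_d\|f\|_{L^1(\partial\Om,\cH)}$. The iteration at the end of Step 4 above then gives a function in $M^{1,1}(\Om)$ with trace $f$.

Finally, let $U$ be a domain. Every compact subset of $U$ lies in a compact connected set $F\subset U$. Apply Theorem \ref{thm:approx} to $G=\{\dist(\cdot,F)<r\}$, where $2r<\dist(F,X\setminus U)$. The component of the resulting set that contains $F$ is a Gagliardo set, and it is relatively compact in $U$. Repeating this gives the exhaustion.
\end{proof}

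\section{Examples and applications}\label{sec:ex}

The following examples show that exact minimizers of $P(E)+\Lambda\mu(E\sd G)$ cannot replace the sets of Proposition \ref{prop:cut}. They correspond to conditions (b) and (c) in the definition of a regular value.

\begin{example}\label{ex:branch}
Let $X$ be a circle of length $1$ with a half-line attached at a point $o$, equipped with the length metric and the length measure. Let $G$ be the circle with $o$ removed. Then $P(G)=1$, and every set that is neither null nor of full measure has perimeter at least $1$. So for $\Lambda>1$, the set $G$ is the unique minimizer. The arc length parameter of $G$ belongs to $N^{1,1}(G)$ but has no trace at $o$, although $\cH(\{o\})>0$.
\end{example}

\begin{example}
This is a one-dimensional version of an example in \cite[Section 4]{KLLS}. Let $X=\R$, with the weight $2$ on $G=(0,1)$ and the weight $1$ elsewhere. Then $P(G,\cdot)=\delta_0+\delta_1$, and again $G$ is the unique minimizer for $\Lambda>1$. Let $f(0)=0$ and $f(1)=1$. Every $v\in N^{1,1}(G)$ with $Tv=f$ has energy at least $2$, whereas $\mathcal F(0)=1$. Thus both (G3) and the formula in Corollary \ref{cor:dirichlet} fail on $G$.
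\end{example}

\begin{proof}[Proof of Corollary \ref{cor:dirichlet}]
The last assertion follows from (G4). By (G3), there is $h\in\BV(\Om^e)$ with trace $f$. Let $(u_j)$ be a minimizing sequence for $\mathcal F$, and extend $u_j$ by $h$ to a function $w_j$ on $X$. By (G4),
\[
\|Dw_j\|(X)=\mathcal F(u_j)+\|Dh\|(\Om^e).
\]
The functions $w_j-w_1$ vanish in $\Om^e$. So \eqref{eq:SP}, applied in a ball containing $\overline\Om$, shows that $(w_j)$ is bounded in $\BV(X)$. A subsequence converges in $L^1(X)$ to a function $w$ that equals $h$ in $\Om^e$. By lower semicontinuity and (G4), the function $u:=w|_\Om$ minimizes $\mathcal F$.

If $v\in N^{1,1}(\Om)$ and $Tv=f$, then $\mathcal F(u)\le\mathcal F(v)\le\int_\Om g_v\,d\mu$. Conversely, let $\delta>0$, and use (G3) to extend $f-Tu$ to a function $v_0$. Then $T(u+v_0)=f$ and $\|D(u+v_0)\|(\Om)<\mathcal F(u)+\delta$. Theorem \ref{thm:LLW} gives $v\in N^{1,1}(\Om)$ with $Tv=f$ and $\int_\Om g_v\,d\mu<\mathcal F(u)+2\delta$.
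\end{proof}

The same domains can be used for $p>1$. The following compactness property is the usual starting point for Neumann, Robin and Steklov problems.

\begin{proposition}
Let $\Om$ be a bounded Gagliardo set, and let $1<p<\infty$. Then the trace operator $T\colon N^{1,p}(\Om)\to L^p(\partial\Om,\sigma)$ is compact.
\end{proposition}

\begin{proof}
Let $g\in L^p(\Om)$ be an upper gradient of $u\in N^{1,p}(\Om)$. Then $u$ and $|u|^p$ belong to $\BV(\Om)$, and $\|D|u|^p\|(\Om)\le p\int_\Om|u|^{p-1}g\,d\mu$. Traces are approximate limits, so $T(|u|^p)=|Tu|^p$. By (G2),
\begin{equation}\label{eq:p}
\int_{\partial\Om}|Tu|^p\,d\sigma\le Kp\|u\|_{L^p(\Om)}^{p-1}\|g\|_{L^p(\Om)}+\frac{C_0}r\|u\|_{L^p(\Om)}^p.
\end{equation}
Let $(u_j)$ be bounded in $N^{1,p}(\Om)$. By (G2) and (G4), the zero extensions of $u_j$ and $|u_j|^p$ are bounded in $\BV(X)$. Hence $(u_j)$ is precompact in $L^1(\Om)$ and, by \eqref{eq:SP}, bounded in $L^{ps/(s-1)}(\Om)$. A subsequence therefore converges in $L^p(\Om)$. Applying \eqref{eq:p} to its differences shows that the traces converge in $L^p(\partial\Om,\sigma)$.
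\end{proof}

\begin{remark}
We do not claim that our domains are uniform or John domains, or that the tilings at different scales are nested. For $p>1$ we do not identify the range of the trace operator.
\end{remark}

\end{document}
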